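\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\vt}{\vartheta}
\newcommand{\ff}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\intu}{\int_0^\infty\frac{du}{u}}

\title{\bf Long-time asymptotics and threshold amplitudes of spin-spin
correlation functions for the XXZ spin chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lukyanov and Terras determined the amplitudes of the spin-spin correlation
functions of the critical XXZ chain in zero field at large space-like
separation. We extend their expansions to time-like separation. There,
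spinons and bound states of finite momentum produce oscillating terms, which
dominate the longitudinal correlation function and give the main correction
to the transverse one. We obtain the amplitudes of these terms in closed form
for $-1<\Delta<1$, by matching XYZ form factors in which one or both kinks
have finite momentum to form factors of semi-local sine-Gordon fields. The
same constants give the prefactors of the lower-threshold singularities of
both dynamical structure factors at every momentum.
\end{abstract}

\section{Introduction}

At a critical point, conformal field theory (CFT) fixes the exponents of
lattice correlation functions and leaves their amplitudes open. For the XXZ
chain in zero magnetic field the amplitudes are known exactly. Lukyanov and
Terras \cite{LT}, completing the works \cite{LZ97,Luk99}, obtained them by
comparing form factors of the XYZ chain with those of the sine-Gordon model.
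Their expansions are stated for large space-like separations $(l,t)$ and
involve only the gapless modes.

For time-like separations the gapless modes are not enough. A particle of
finite momentum $k$ and energy $\cE(k)$, whose group velocity equals $l/t$,
contributes a term
\begin{equation}\label{osc}
  \text{amplitude}\times t^{-\frac12-\alpha}\ e^{ikl-it\cE(k)}\,.
\end{equation}
The exponent $\alpha$ describes the cloud of soft excitations that accompanies
the particle. The same cloud produces a singularity
$(\omega-\cE(q))^{\alpha-1}$ in the dynamical structure factor. These
exponents are given by the mobile-impurity theory \cite{PKKG,PWA,KA,ISG}.
Pereira, White and Affleck \cite{PWA} showed that in zero field the terms
\eqref{osc}, rather than those of \cite{LT}, control the longitudinal
autocorrelation function at long times. In that work their amplitudes were
fitted to numerical data.

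Less is known about the amplitudes. In non-zero field they have been expressed
through Fredholm determinants built from solutions of linear integral
equations \cite{SPCI,KKMST,Koz1,Koz2}. In zero field the integration range of
these equations becomes infinite, and we know of no evaluation of the limit.
The closest zero-field result is the exact two-spinon part of the longitudinal
structure factor, found by Caux, Konno, Sorrell and Weston \cite{CKSW}. It has
the correct threshold exponent, but only a part of the amplitude, because
states with additional soft spinons contribute to the same power. In the
transverse channel even this approximation is missing, since the two-spinon
form factors vanish in the massless limit.

Here we calculate the full amplitudes, longitudinal and transverse, for all
$-1<\Delta<1$. We treat the terms with one spinon, two spinons or one bound
state at finite momentum. The results are Eqs.~\eqref{main}--\eqref{bound};
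the expansions of \cite{LT} are the terms with no such particle. The idea of
reading a threshold prefactor from a single form factor of an
infrared-regulated system comes from \cite{SGCI}, where the regulator is the
volume. As in \cite{LT}, we use the XYZ gap instead. The new step is to match
form factors in which a kink stays at finite momentum while the gap closes.

The derivation has the same status as that of \cite{LT}: it is an exact
field-theoretical calculation and not a rigorous proof. It rests on three
inputs. These are the two-kink form factors of the XYZ chain \cite{Las,LT},
the normalization constants of sine-Gordon fields conjectured and tested in
\cite{LZ97,LZ01}, and the mobile-impurity expansion \eqref{imp} below.

\bigskip

Section~\ref{s2} describes the expansion of the spin operators in the presence
of finite-momentum particles, and the form of the correlation functions which
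follows from it. The coefficients of this expansion are computed in
Section~\ref{s3}. In Section~\ref{s4} we state the results and test them
against known limits. Two appendices contain the input formulae and the
evaluation of the integrals.

\section{XXZ spin chain at finite momentum}\label{s2}

\subsection{Preliminaries}

We follow the conventions of \cite{LT}, with unit lattice spacing:
\begin{equation}
  \mathbf H=-\frac J2\sum_l\big(\sigma^x_l\sigma^x_{l+1}
  +\sigma^y_l\sigma^y_{l+1}+\Delta\,\sigma^z_l\sigma^z_{l+1}\big),\qquad
  \Delta=\cos\pi\eta,\quad J=\frac{1-\eta}{\sin\pi\eta}\,,
\end{equation}
where $0<\eta<1$. The isotropic antiferromagnet is at $\eta=1$. We write
\begin{equation}
  \nu=1-\eta,\qquad \xi=\frac\eta\nu,\qquad K=\frac1{2\eta}\,,
  \qquad\text{so that}\quad \frac1\xi=2K-1\,.
\end{equation}
The spinon has energy $\sin k$, with $0<k<\pi$. For $\eta<1/2$ there are also
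bound states (breathers) $\mathbf b_m$, $1\le m<1/\xi$ \cite{JKM}. We study,
for $\mu=x,z$,
\begin{equation}
  C^\mu(l,t)=\langle\sigma^\mu_l(t)\,\sigma^\mu_0(0)\rangle,\qquad
  S^\mu(q,\omega)=\sum_l\int dt\ e^{i\omega t-iql}\,C^\mu(l,t)\,.
\end{equation}
The first terms of the expansions of \cite{LT} are
\begin{equation}\label{LT}
  C^x_0=\frac{A}{(l^2-t^2)^{\eta/2}}+\dots,\qquad
  C^z_0=-\frac{l^2+t^2}{\pi^2\eta\,(l^2-t^2)^2}
        +\frac{(-1)^lA_z}{(l^2-t^2)^K}+\dots\ .
\end{equation}
For $t>|l|$ one sets $l^2-t^2=(i\tau)^2$, with $\tau=\sqrt{t^2-l^2}$ and
$\arg(i\tau)=\pi/2$. The amplitudes are $A=U(\eta)/(2\nu^2)$ and
\begin{equation}\label{Az}
  A_z=\frac8{\pi^2}\,\rho^{1/\eta}\exp\bigg\{\intu\Big(
  \frac{\sinh((2\eta-1)u)}{\sinh\eta u\,\cosh\nu u}
  -\frac{2\eta-1}{\eta}\,e^{-2u}\Big)\bigg\}\,,
\end{equation}
where $\rho=\Gamma(\frac\xi2)\big/\big(2\sqrt\pi\,\Gamma(\frac1{2\nu})\big)$
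and, for $|y|<1$,
\begin{equation}\label{U}
  U(y)=\rho^{y^2/\eta}\exp\bigg\{-\intu\Big(
  \frac{\sinh^2yu}{\sinh\eta u\,\sinh u\,\cosh\nu u}
  -\frac{y^2}{\eta}\,e^{-2u}\Big)\bigg\}\,.
\end{equation}

\subsection{Slow and fast particles. Exponential fields}

The XYZ chain depends on one more parameter, $w=e^{-\Lambda}$, and becomes the
XXZ chain as $w\to0$ (Appendix~\ref{apA}). Its elementary excitations are
kinks $\A_\pm(\theta)$, normalized to $2\pi\delta(\theta-\theta')$. The
rapidity runs over an interval of length $2\Lambda$. For $w\to0$ the
dispersion relation \eqref{disp} has two regimes:
\begin{equation}\label{reg}
\begin{aligned}
 &\text{slow,}\quad\theta=O(1):&& k\simeq M\sinh\theta,\quad
   \cE\simeq M\cosh\theta,\quad M=4w\,;\\
 &\text{fast,}\quad\theta=\Lambda+\lambda:&& \tan\tfrac k2=e^\lambda,\quad
   \cE=\frac{dk}{d\lambda}=\frac1{\cosh\lambda}=\sin k\,.
\end{aligned}
\end{equation}
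Slow kinks are the solitons of the sine-Gordon model. Fast kinks are the XXZ
spinons.

The slow theory contains exponential fields $\cO_{s,n}$ of integer topological
charge $n$, Lorentz spin $sn/2$ and dimension
\begin{equation}
  d_{s,n}=\frac{\eta s^2}{2}+\frac{n^2}{8\eta}\,.
\end{equation}
Only integer $s$ and even $n$ occur in the expansions of the spin operators in
\cite{LT}. We shall need the semi-local fields of \cite{LZ01}, with real $s$
and any $n$. They are normalized so that, as $M\to0$,
\begin{equation}\label{cft}
  \langle\cO_{s,n}(l,t)\,\cO_{s,n}^\dagger(0,0)\rangle=
  [i(t-l)]^{-d_{s,n}-\frac{sn}2}\ [i(t+l)]^{-d_{s,n}+\frac{sn}2}\,,
\end{equation}
with $t\to t-i0$. We take positive rapidity to mean motion to the right; this
choice is immaterial because $C^\mu$ is even in $l$. Denoting the matrix
element of $\cO$ between the vacuum and a state $\Psi$ by $\ff{\cO}{\Psi}$,
one has \cite{LZ97,LZ01}
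\begin{equation}\label{sg}
  \langle\cO_{s,0}\rangle^2=Z_{s,0}=\frac{w^{\eta s^2}}{U(\eta s)}\,,\qquad
  \big|\ff{\cO_{s,n}}{\A_{-n}(\theta)}\big|^2=Z_{s,1}\,e^{sn\theta}
  \quad(n=\pm1)\,.
\end{equation}
The constant $Z_{s,1}\propto w^{2d_{s,1}}$ is given in Appendix~\ref{apB}.

\subsection{Selection rules}

Let $X$ be a fixed set of fast particles and $\Psi$ any state of slow ones.
The mobile-impurity description \cite{PWA,ISG} states that, for $w\to0$,
\begin{equation}\label{imp}
  \ff{\sigma}{\Psi,X}\simeq\sum_{s,n}c_{s,n}(X)\,\ff{\cO_{s,n}}{\Psi}+\dots\ ,
\end{equation}
with coefficients that depend neither on $\Psi$ nor on $M$. The dots stand for
descendants and perturbative corrections, which carry higher powers of $M$.
For empty $X$ this is the expansion used in \cite{LT}.

The allowed fields are determined as follows. A slow kink $\A_a$ passes a fast
kink $\A_b$ without reflection and acquires the phase $e^{\pm i\pi Kab}$, which
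is the large-rapidity limit of the sine-Gordon $S$-matrix. In the form factor
equations for the slow particles, this phase plays the role of the
semi-locality factor of $\cO_{s,n}$ with $s=bK$. Equivalently, the fast kink
carries the dressed spin $bK$, as the Bethe ansatz also shows \cite{PWA}.
Breathers carry no spin. Moreover, the total number of kinks is even. Hence,
if $X$ contains kinks $\A_{b_1},\dots,\A_{b_N}$,
\begin{equation}\label{sel}
  s=s_0+K\sum_jb_j\,,\qquad n\equiv N\pmod 2\,,
\end{equation}
where $s_0=0$ for $\sigma^z$ and $s_0=\pm1$ for
$\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$.

The lattice momentum of a state is the sum of the individual momenta plus
$\pi Q/2$, where the even integer $Q$ is the sum of all kink labels. For slow
kinks this restates the rule of \cite{LT} that $\cO_{s,2m}$ enters lattice
operators with the factor $(-1)^{ml}$. Since $\pi Q/2$ is a multiple of $\pi$,
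the rule persists by continuity when some of the kinks become fast.

The fields of lowest dimension allowed by \eqref{sel} are
\begin{equation}\label{tab}
\begin{array}{c|ccc}
  X & \A_b & \A_a\A_{-a}\ \text{ or }\ \mathbf b_m & \A_b\A_b\\ \hline
  \sigma^z & \cO_{bK,\,n} & 1 & \text{not needed}\\
  \sigma^\pm & \cO_{\pm(1-K),\,n}\ \ (b=\mp) & \cO_{\pm1,0}
     & \cO_{\pm(1-2K),\,0}\ \ (b=\mp)
\end{array}
\end{equation}
where $n$ takes both values $\pm1$. Every entry will be confirmed in
Section~\ref{s3} by the exact lattice form factors.

\subsection{Spin-spin correlation functions}

Let us insert \eqref{imp} in the spectral sum and sum over $\Psi$ at fixed
$X$. The result is $|c_{s,n}(X)|^2$ times the two-point function of
$\cO_{s,n}$, and the limit $M\to0$ can then be taken by means of \eqref{cft}.
One fast particle therefore contributes
\begin{equation}\label{one}
  \int\frac{dk}{2\pi}\
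  \frac{W(k)\ e^{ikl-it\cE(k)}}
       {[i(t-l)]^{\frac{\alpha+\beta}2}\,[i(t+l)]^{\frac{\alpha-\beta}2}}\,,
  \qquad W=\frac{|c_{s,n}|^2}{\cE}\,,\quad\alpha=2d_{s,n},\quad\beta=sn\,.
\end{equation}
This integral is to be used away from the ends of the band, where the particle
becomes slow. For $t\to\infty$ with $l/t\in(-1,1)$ fixed, each non-degenerate
root of $\cE'(k)=l/t$ gives
\begin{equation}\label{stat}
  \frac{W(k)\ e^{ikl-it\cE(k)}}{\sqrt{2\pi it\,\cE''(k)}\ (i\tau)^{\alpha}}\
  \Big(\frac{t+l}{t-l}\Big)^{\beta/2}.
\end{equation}
To take the Fourier transform of \eqref{one}, we write
$[i(t\mp l)]^{-\gamma}=\Gamma(\gamma)^{-1}\int_0^\infty dp_\pm\,
p_\pm^{\gamma-1}e^{-ip_\pm(t\mp l)}$. For small $p_\pm$, conservation of energy
and momentum reads $\omega-\cE(q)=(1-\cE')p_++(1+\cE')p_-$. If $|\cE'|<1$, the
remaining integral is a beta function, and the singular part of $S^\mu$ is
\begin{equation}\label{edge}
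  \frac{2\pi W(q)}{\Gamma(\alpha)}\
  \frac{(\omega-\cE(q))^{\alpha-1}}
       {(1-\cE'(q))^{\frac{\alpha+\beta}2}(1+\cE'(q))^{\frac{\alpha-\beta}2}}\,,
  \qquad\omega>\cE(q)\,.
\end{equation}
It remains to find the coefficients $c_{s,n}(X)$.

\section{Calculation of correlation amplitudes}\label{s3}

Since $c_{s,n}(X)$ does not depend on $\Psi$, we may choose the simplest slow
state. This is one kink if $X$ is a single kink, and the vacuum in the other
cases of \eqref{tab}. Only two-kink lattice form factors are then needed. They
are expressed in \eqref{basis} and \eqref{FF} through theta functions
$\vt^\pm_j$, $\vt^0_j$ and a common factor $\cN$.

This factor contains an elliptic function which tends, as $w\to0$, to the
minimal sine-Gordon form factor $\bar G(\theta)$. We show in
Appendix~\ref{apA} that this remains true for rapidity differences of order
$\Lambda$, and that for real $\theta$
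\begin{equation}\label{Gas}
  |\bar G(\theta)|^2\simeq\cG\,e^{K|\theta|}\quad(|\theta|\to\infty),\qquad
  |\bar G(\theta)|^2\simeq\frac{4\cG^2}{\xi}\,\theta^2\quad(\theta\to0),
\end{equation}
with the constant
\begin{equation}\label{G}
  \cG=\frac12\exp\bigg\{\frac12\intu\Big(
  \frac{\coth\xi u}{\cosh^2u}-\frac1{\xi u}\Big)\bigg\}\,.
\end{equation}

\subsection{One fast kink}

Set $\theta_1=\theta$ and $\theta_2=\Lambda+\lambda$, and let $w\to0$. The
theta series reduce to their largest terms:
\begin{equation}
\begin{aligned}
 &\vt^\pm_{3},\ \vt^\pm_{4},\ \vt^0_{3},\ \vt^0_4\to1,&&
   \vt^0_2\simeq2w^{\nu/2},\\
 &i\vt_1^+,\ \vt_2^+\to e^{(\lambda+\theta)/2},&&
   -i\vt_1^-,\ \vt_2^-\to e^{(\lambda-\theta-i\pi)/(2\xi)}\,.
\end{aligned}
\end{equation}
The two theta functions in the denominator of $\cN$ tend to $1$ and
$1+ie^\lambda$. Thus \eqref{N} and \eqref{Gas} give
\begin{equation}
  |\cN|^2\simeq\frac{2\cG}{\eta^2}\,w^{K-\nu}\
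  \frac{e^{K(\lambda-\theta)-\lambda}}{\cosh\lambda}\,.
\end{equation}
We also have $F_j^x/F_j^y\to i$ for $j=1,2$. It follows from \eqref{basis}
that, at this order, $\sigma^\pm$ couples only to the fast kink $\A_\mp$. With
$\epsilon=-ab$, the non-vanishing matrix elements are
\begin{align}
 \big|\ff{\sigma^z}{\A_a(\theta)\A_b(\Lambda+\lambda)}\big|^2&\simeq
   \frac{8\cG}{\eta^2}\ \frac{w^K}{\cosh\lambda}\
   e^{\epsilon K\theta+\epsilon(1-K)\lambda}\,,\label{fz}\\
 \big|\ff{\sigma^\pm}{\A_a(\theta)\A_{b}(\Lambda+\lambda)}\big|^2&\simeq
   \frac{2\cG}{\eta^2}\ \frac{w^{K-\nu}}{\cosh\lambda}\
   e^{\epsilon(K-1)\theta-\epsilon K\lambda}\qquad(b=\mp)\,.\label{fx}
\end{align}

Let us compare this with \eqref{imp} and \eqref{sg}, where $n=-a$. The
dependence on $\theta$ requires $s=bK$ in \eqref{fz} and $s=\pm(1-K)$ in
\eqref{fx}. The powers of $w$ must then be $2d_{s,1}$, and indeed
\begin{equation}\label{al}
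  \alpha_z\equiv2d_{K,1}=K\,,\qquad
  \alpha_x\equiv2d_{1-K,1}=K+\eta-1\,.
\end{equation}
These are two independent conditions on the single number $s$, and both
reproduce \eqref{tab}. The exponents \eqref{al} agree with \cite{PWA,KA}.

We now divide by \eqref{sg} to obtain $|c_{s,n}|^2$. The sum over $b=\pm$ gives
a factor $2$ in $C^z$, and the sum of the $\sigma^+$ and $\sigma^-$ terms gives
a factor $2$ in $C^x$. With $\beta_z=K$ and $\beta_x=K-1$, the one-spinon term
of $C^\mu$ is the sum over $\epsilon=\pm1$ of the integrals \eqref{one}, taken
with
\begin{equation}\label{W}
  W(k)=\cA_\mu\,\big(\tan\tfrac k2\big)^{\epsilon(\beta_\mu-1/\xi)},\qquad
  \alpha=\alpha_\mu,\qquad\beta=\epsilon\beta_\mu\,.
\end{equation}
The term $\epsilon=-1$ has $Q=\pm2$ and carries the additional factor $(-1)^l$.
The constants are
\begin{equation}\label{AZ}
  \cA_z=\frac{16\,\cG}{\eta^2}\ \frac{w^{K}}{Z_{K,1}}\,,\qquad
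  \cA_x=\frac{4\,\cG}{\eta^2}\ \frac{w^{K-\nu}}{Z_{1-K,1}}\,,
\end{equation}
and they do not depend on $w$.

\subsection{Two fast kinks}

Now set $\theta_j=\Lambda+\lambda_j$, and introduce
$\lambda_{12}=\lambda_1-\lambda_2$, $\bar\lambda=(\lambda_1+\lambda_2)/2$ and
$v=(\lambda_{12}+i\pi)/(2\xi)$. In this regime $\vt^-_{3},\vt^-_{4}\to1$ and
\begin{equation}
\begin{aligned}
 &\vt_3^+\to1+e^{2\bar\lambda},\qquad\vt_4^+\to1-e^{2\bar\lambda},\qquad
   i\vt_1^+\simeq\vt_2^+\simeq w^{-1/2}e^{\bar\lambda},\\
 &i\vt_1^-\simeq2w^{1/(2\xi)}\sinh v,\qquad
   \vt_2^-\simeq2w^{1/(2\xi)}\cosh v\,.
\end{aligned}
\end{equation}
In terms of
\begin{equation}\label{Xi}
  \Xi=\frac{2\,e^{\bar\lambda}\,\bar G(\lambda_{12})}
  {\eta\,(1+ie^{\lambda_1})(1+ie^{\lambda_2})}\,,\qquad
  |\Xi|^2=\frac{|\bar G(\lambda_{12})|^2}{\eta^2\cosh\lambda_1\cosh\lambda_2}
  \quad(\lambda_j\ \text{real}),
\end{equation}
the form factors become
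\begin{align}
 \ff{\sigma^z}{\A_a\A_{-a}}&\simeq\frac{ia\,\Xi}{\cosh v}\,,\label{2z}\\
 \ff{\sigma^\pm}{\A_a\A_{-a}}&\simeq-\frac i2\,w^{\eta/2}\ \Xi\,
   \Big(\frac{\sinh\bar\lambda}{\sinh v}
   \pm a\,\frac{\cosh\bar\lambda}{\cosh v}\Big),\label{2x}\\
 \ff{\sigma^\pm}{\A_\mp\A_\mp}&\simeq i\,w^{\nu^2/(2\eta)}\ \Xi\,.\label{2xx}
\end{align}
Equation \eqref{2z} is the massless form factor used in \cite{CKSW}. The other
two vanish at $w=0$, but their powers of $w$ are exactly $d_{1,0}$ and
$d_{1-2K,0}$, as \eqref{tab} requires. They give finite coefficients once they
are divided by the expectation values \eqref{sg}. Summing over the labels, with
the factor $1/2!$ for the pair, we obtain
\begin{equation}\label{two}
  C_2^\mu=\int\frac{dk_1dk_2}{(2\pi)^2}\
  \frac{|\bar G(\lambda_{12})|^2}{\eta^2}\ Y^\mu\
  e^{i\sum_j(k_jl-t\sin k_j)}\,,
\end{equation}
where
\begin{equation}
  Y^z=\frac1{|\cosh v|^2}\,,\qquad
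  Y^x=\frac{U(\eta)}{2(i\tau)^\eta}\Big(
  \frac{\sinh^2\bar\lambda}{|\sinh v|^2}
  +\frac{\cosh^2\bar\lambda}{|\cosh v|^2}\Big)
  +\frac{(-1)^l\,U(\nu)}{(i\tau)^{\nu^2/\eta}}\,.
\end{equation}

At the saddle point $\cos k_j=l/t$, so that $\cosh\lambda_j=t/\tau$ and
$\lambda_{12}\simeq(k_1-k_2)\,t/\tau$. The Gaussian average of $(k_1-k_2)^2$
is $2i/\tau$. With the second formula in \eqref{Gas}, and for $1/\xi$ not an
integer, \eqref{two} is therefore asymptotic to
\begin{equation}\label{twosad}
  -\frac{4\cG^2}{\pi\xi\eta^2}\ \frac{t^2}{\tau^4}\ e^{2i\Phi}\
  Y^\mu\big|_{\rm saddle}\,,\qquad \Phi=l\arccos(l/t)-\tau\,.
\end{equation}

\subsection{Bound states}

For $\xi<1$, the form factors \eqref{2z} and \eqref{2x} have poles at
$v=i\pi m/2$, that is, at $\lambda_{1,2}=\lambda\mp\frac{i\pi}2(1-m\xi)$. The
bound-state relation of the form factor bootstrap \cite{Smirnov} gives
\begin{equation}\label{res}
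  \big|\ff{\sigma}{\mathbf b_m}\big|^2=\frac1{R_m}\,
  \Big|\operatorname*{Res}_{\lambda_{12}}\ff{\sigma}{\A_+\A_-}\Big|^2,\qquad
  R_m=2\cot\frac{\pi m\xi}2\,\prod_{j=1}^{m-1}\cot^2\frac{\pi j\xi}2\,,
\end{equation}
where $R_m$ is the modulus of the residue of the kink-antikink transmission
amplitude.

Let $s_m=\sin(\pi m\xi/2)$. At the pole, the product
$(1+ie^{\lambda_1})(1+ie^{\lambda_2})$ equals
$2e^\lambda(is_m-\sinh\lambda)$. The total momentum $k\in(0,2\pi)$ is thus
given by $\cot\frac k2=-\sinh\lambda/s_m$, and we recover the known dispersion
relation \cite{JKM}
\begin{equation}\label{Em}
  \cE_m(k)=\frac{dk}{d\lambda}=2\sin\tfrac k2\ \sqrt{\chi_m(k)}\,,\qquad
  \chi_m(k)=\cos^2\tfrac k2+s_m^{-2}\sin^2\tfrac k2\,.
\end{equation}
Further, $|\Xi|^2=\bar G_m^2\sin^2\frac k2/(\eta s_m)^2$ with
$\bar G_m=\bar G(i\pi m\xi-i\pi)$. The residue of $1/\cosh v$ (odd $m$) or of
$1/\sinh v$ (even $m$) has modulus $2\xi$. Put $\kappa_m=4\bar G_m^2/R_m$, or
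explicitly, by \eqref{L},
\begin{equation}\label{kap}
  \kappa_m=\frac4{R_m}\exp\bigg\{-2\intu\
  \frac{\sinh^2(m\xi u)\,\sinh((1+\xi)u)}{\sinh2u\,\sinh\xi u\,\cosh u}\bigg\}.
\end{equation}
The weights in \eqref{one} are then
\begin{equation}\label{Wm}
\begin{aligned}
 &W^z_m=\frac{\kappa_m\sin^2\frac k2}{\nu^2s_m^2\,\cE_m}\,,&&
  W^x_m=\frac{A\,\kappa_m\,\chi_m}{\cE_m}&&(m\ \text{odd}),\\
 &W^z_m=0\,,&&
  W^x_m=\frac{A\,\kappa_m\cos^2\frac k2}{\cE_m}&&(m\ \text{even}),
\end{aligned}
\end{equation}
with $\alpha=\beta=0$ for $C^z$, and $\alpha=\eta$, $\beta=0$ for $C^x$.

\section{Correlation amplitudes. Comparison with known results}\label{s4}

\subsection{Thresholds and long-time asymptotics}

The constants $Z_{K,1}$ and $Z_{1-K,1}$ are evaluated in Appendix~\ref{apB}.
Substituting them in \eqref{AZ}, we find
\begin{equation}\label{main}
  \boxed{\ \cA_z=\frac{\sqrt{8\,\cG\,A_z}}{\eta}\,,\qquad
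  \cA_x=\frac{\sqrt{\cG\,U(\eta)\,U(1-\eta)}}{\eta\,(1-\eta)}\ }
\end{equation}
with $A_z$, $U$ and $\cG$ given by \eqref{Az}, \eqref{U} and \eqref{G}.

Consider first the lower threshold $\omega=\sin q$, for $0<q<\pi$. Only states
with a single fast spinon are present near it, because
$\sin k_1+\sin k_2>|\sin(k_1+k_2)|$ and $\cE_m(k)>|\sin k|$. Equations
\eqref{edge} and \eqref{W} give, for $\omega\to\sin q+0$,
\begin{equation}\label{thr}
  S^\mu(q,\omega)\simeq\frac{2\pi\cA_\mu}{\Gamma(\alpha_\mu)}\
  \frac{(\cot\frac q2)^{1/\xi}}{(\sin q)^{\alpha_\mu}}\
  (\omega-\sin q)^{\alpha_\mu-1},\qquad
  \alpha_z=\frac1{2\eta},\quad\alpha_x=\frac1{2\eta}+\eta-1\,.
\end{equation}

Next let $t\to\infty$ with $l/t\in(-1,1)$ fixed. The correlation functions are
sums of terms of different frequencies,
\begin{equation}\label{sum}
  C^\mu(l,t)\sim C^\mu_0+C_1^\mu+C_2^\mu
  +\sum_{1\le m<1/\xi}C^\mu_{\mathbf b_m}+\dots\ ,
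\end{equation}
of which the first is \eqref{LT}. From \eqref{stat}, \eqref{W} and
\eqref{twosad}, the spinon terms are
\begin{align}
 C_1^\mu&\simeq\frac{\cA_\mu\ e^{i\Phi+i\pi/4}}
   {\sqrt{2\pi\tau}\ (i\tau)^{\alpha_\mu}}\
   \bigg[\Big(\frac{t+l}{t-l}\Big)^{\frac1{2\xi}}
   +(-1)^l\Big(\frac{t-l}{t+l}\Big)^{\frac1{2\xi}}\bigg],\label{C1}\\
 C_2^z&\simeq-\frac{4\cG^2}{\pi\xi\eta^2\cos^2\frac\pi{2\xi}}\
   \frac{t^2}{\tau^4}\ e^{2i\Phi},\label{C2z}\\
 C_2^x&\simeq-\frac{4\cG^2}{\pi\xi\eta^2}\ \frac{t^2}{\tau^4}\ e^{2i\Phi}\,
   \bigg[\frac{U(\eta)}{2\tau^2(i\tau)^\eta}\Big(
   \frac{l^2}{\sin^2\frac\pi{2\xi}}+\frac{t^2}{\cos^2\frac\pi{2\xi}}\Big)
   +\frac{(-1)^l\,U(\nu)}{(i\tau)^{\nu^2/\eta}}\bigg].\label{C2x}
\end{align}
The last two formulae require that $1/\xi$ is not an integer. Otherwise one
should return to \eqref{two}. The breather terms are
\begin{equation}\label{bound}
  C^\mu_{\mathbf b_m}\simeq\sum_{k:\ \cE_m'(k)=l/t}
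  \frac{W_m^\mu(k)\ e^{ikl-it\cE_m(k)}}{\sqrt{2\pi it\,\cE_m''(k)}}\times
  \begin{cases}1&(\mu=z),\\ (i\tau)^{-\eta}&(\mu=x),\end{cases}
\end{equation}
with the weights \eqref{Wm}. In $S^z$ the odd breathers give the peaks
$2\pi W^z_m(q)\,\delta(\omega-\cE_m(q))$.

Each formula gives the leading behavior at its own frequency and momentum. For
$1/2<\eta<1$ there are no breathers. The term $C_1^z\propto t^{-K-1/2}$ then
exceeds both conformal terms, which decay as $t^{-2K}$ and $t^{-2}$. The term
$C_1^x$ is of order $t^{-1/(2\xi)}$ relative to $A(i\tau)^{-\eta}$, so it
exceeds all the transverse corrections found in \cite{LT}. By power counting,
the frequencies and momenta omitted in \eqref{sum} contribute
$O(t^{-2-1/\eta})$ to $C^z$ and $O(t^{-9/2})$ to $C^x$. For $\eta<1/2$ the
breathers give the leading term of $C^z$, of order $t^{-1/2}$, and the main
correction to $C^x$. The omitted terms are then $O(t^{-1})$ and
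$O(t^{-1-\eta})$ respectively.

In particular, Ref.~\cite{PWA} writes the oscillating part of
$\frac14C^z(0,t)$ as
$B_1e^{-it}t^{-K-1/2}+B_2e^{-2it}t^{-2}$, in our units. Its two fitting
constants are
\begin{equation}
  B_1=\frac{\sqrt{\cG A_z}}{\eta\sqrt\pi}\ e^{\frac{i\pi}4(1-2K)},\qquad
  B_2=-\frac{\cG^2}{\pi\xi\eta^2\cos^2\frac\pi{2\xi}}\,.
\end{equation}

\subsection{Tests}

All the tests below are analytic. We have made no comparison with numerical
data.

\paragraph{Free fermions.}
At $\eta=1/2$ one has $\cG=1/4$ and $A_z=2/\pi^2$, so that $\cA_z=4/\pi$ and
$\cA_x=A$. Equation \eqref{thr} gives $S^z\to4/\sin^2\frac q2$. This is the
value at $\omega=\sin q$ of the exact function
$8\,(4\sin^2\frac q2-\omega^2)^{-1/2}$.

The transverse function provides a stronger test, because it is not bilinear
in the fermions. Equations \eqref{C1} and \eqref{two} give the leading terms
at the frequencies $0$, $1$ and $2$:
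\begin{equation}
  C^x(0,t)\simeq\frac{A}{(it)^{1/2}}\,\big(1+2\zeta_t+\zeta_t^2\big),\qquad
  \zeta_t=\frac{e^{-it+i\pi/4}}{\sqrt{2\pi t}}\,.
\end{equation}
It is known that $C^x(0,t)$ is the square of the autocorrelation function of
the critical transverse Ising chain \cite{MS}. The first oscillating term of
the latter has relative size $(2\pi t)^{-1/2}$ \cite{MPS,PA}, in agreement
with this formula.

\paragraph{The two-spinon share of the threshold.}
The Fourier transform of \eqref{two} for $\mu=z$ is the two-spinon structure
factor of \cite{CKSW}. Near the threshold one of the two momenta is small, and
\eqref{Gas} gives
\begin{equation}
  S^z_2\simeq\frac{2^{4-K}\cG}{\eta^2}\
  \frac{(\cot\frac q2)^{1/\xi}}{(\sin q)^K}\ (\omega-\sin q)^{K-1}.
\end{equation}
Its ratio to the full result \eqref{thr} is independent of $q$:
\begin{equation}\label{f}
  f(\eta)=\frac{2^{3/2-K}\,\Gamma(K)}{\pi\eta}\ \sqrt{\frac{\cG}{A_z}}\,.
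\end{equation}
Positivity of the spectral sum requires $f\le1$. Since $f(1/2)=1$, the
derivative of $f$ must vanish at $\eta=1/2$. At this point \eqref{G} and
\eqref{Az} give
\begin{equation}
  \partial_\eta\ln\cG=4,\qquad\partial_\eta\ln A_z=4\gamma_E+4\ln2\,,
\end{equation}
where $\gamma_E$ is Euler's constant. The first factor in \eqref{f} has the
logarithmic derivative $2\gamma_E+2\ln2-2$. Hence $f'(1/2)=0$, as required.

At $\Delta=-1/2$ one finds $\cG=2^{-3/2}e^{7\zeta(3)/(4\pi^2)}$ and
$f\approx0.994$. For $\eta\to1$,
$f\to2^{-5/6}e^{-3\zeta'(-1)}\approx0.922$. In sine-Gordon terms, $f$ is the
one-soliton share of the two-point function of the chiral field $\cO_{K,1}$,
so its value is implicit in \cite{LZ01}.

\paragraph{Ends of the band.}
The threshold law should join the conformal one when $\omega-\sin q$ is of the
order of the band curvature, $q^3$ or $(\pi-q)^3$. On this scale \eqref{thr}
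behaves as $q^{2\alpha_\mu-3-1/\xi}$ near $q=0$. This is $q^{2\eta-4}$ for
$\mu=x$, which matches the conformal form $(\omega^2-q^2)^{\eta/2-1}$. For
$\mu=z$ it is $q^{-2}$, which corresponds to a weight of order $q$ spread over
a width $q^3$. Near $q=\pi$ one gets $S^z\sim(\pi-q)^{4K-4}$, which matches
$(\omega^2-(\pi-q)^2)^{K-1}$.

\paragraph{The ferromagnetic limit.}
For $\eta\to0$ we have $\kappa_1\simeq\pi\xi\simeq2s_1$. Then
$\cE_1\simeq2J(1-\cos k)$ and $W_1^z\to1$ for every $k$. The first breather
becomes the ferromagnetic magnon and exhausts the sum rule $C^z(0,0)=1$, as it
should.

\section{Conclusion and further remarks}

We have determined the amplitudes that govern the spin-spin correlation
functions of the zero-field XXZ chain inside the light cone, together with the
prefactors of their threshold singularities. Besides the quantities that
already describe the space-like region, the spinon amplitudes involve only the
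constant $\cG$ and the value $U(1-\eta)$. We end with some remarks.

$\bullet$ If $\eta<2/5$, the expansion
$\cE_1=k+\big(\frac18\cot^2\frac{\pi\xi}2-\frac1{24}\big)k^3+\dots$ shows that
the first breather can move faster than the conformal modes. The terms
\eqref{bound}, with $(i\tau)^{-\eta}$ replaced by $(l^2-t^2)^{-\eta/2}$, then
persist in the space-like region $1<|l|/t<\max\cE_1'$. They must be added
there to the expansions of \cite{LT}.

$\bullet$ The identity \eqref{id1} can be written as
$Z_{K,1}^2=\cG\,\cC_1^2\,Z_{0,2}$. It says that the two-soliton form factor of
$\cO_{0,2}$ splits, at large rapidity difference, into the one-soliton form
factors of its chiral factors $\cO_{K,1}$ and $\cO_{-K,1}$. This gives
independent support to the normalization of \cite{LZ01} at the non-integer
value of $s$ that enters $\cA_z$.

$\bullet$ Our asymptotic formulae are not uniform near the light cone or near
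the inflection points of $\cE_m$. Nor do they cover the isotropic point. The
form factor \eqref{fz} has a relative correction of order $w^{1/\xi}$, which
describes the spin flip of the fast kink. One therefore expects a relative
correction of order $t^{-1/\xi}$ to $C_1^z$. We have not computed its
coefficient. It decays slowly near $\eta=1$, where a renormalization group
resummation would be needed.

\appendix

\section{Two-kink form factors in the XYZ model}\label{apA}

We quote the formulae of \cite{Las} and of Appendix A of \cite{LT}, in which
the nome is $p=w^{4\nu}$. The theta functions have period $1$ or $2$ in their
first argument, and the second argument is the nome. The dispersion relation is
\begin{equation}\label{disp}
  e^{ik}=\frac{\vt_4(\frac\theta{2\pi i}-\frac14,w)}
              {\vt_4(\frac\theta{2\pi i}+\frac14,w)}\,,\qquad
  \cE=\frac{dk}{d\theta}\,.
\end{equation}
Since $\vt_4(\frac\theta{2\pi i}\mp\frac14,w)\simeq1\pm2iw\sinh\theta$ in both
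regimes, \eqref{reg} follows.

Ref.~\cite{LT} uses a kink basis $\B_\pm$ in which the non-zero form factors
over the vacuum labelled $j=0$ are
$\ff{\sigma^x}{\B_\pm\B_\mp}=F_1^x\pm F_2^x$ and
$\ff{\sigma^{y,z}}{\B_\pm\B_\pm}=F_1^{y,z}\pm F_2^{y,z}$. The change of basis
given there reads
\begin{equation*}
 |\A_a\A_b\rangle=\tfrac12\big(a\,|\B_+\B_+\rangle-ab\,|\B_+\B_-\rangle
 +|\B_-\B_+\rangle-b\,|\B_-\B_-\rangle\big).
\end{equation*}
Therefore
\begin{equation}\label{basis}
\begin{aligned}
 &\ff{\sigma^\pm}{\A_a\A_{-a}}=\tfrac12(F_1^x\pm iaF_1^y),&\qquad&
  \ff{\sigma^z}{\A_a\A_{-a}}=aF_1^z,\\
 &\ff{\sigma^\pm}{\A_a\A_a}=\tfrac12(-F_2^x\pm iaF_2^y),&&
  \ff{\sigma^z}{\A_a\A_a}=aF_2^z\,.
\end{aligned}
\end{equation}
With the abbreviations
\begin{equation*}
 \vt_j^+=\vt_j\Big(\frac{\theta_1+\theta_2}{2\pi i},w^2\Big),\quad
 \vt_j^-=\vt_j\Big(\frac{\theta_1-\theta_2+i\pi}{2\pi i\xi},w^{2/\xi}\Big),\quad
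 \vt_j^0=\vt_j(0,w^{2\nu}),
\end{equation*}
the six functions are
\begin{equation}\label{FF}
\begin{aligned}
 &F_1^x=\cN\,\frac{\vt_4^0\vt_4^+}{\vt_1^-},&\quad&
  F_1^y=-\cN\,\frac{\vt_3^0\vt_3^+}{\vt_2^-},&\quad&
  F_1^z=i\cN\,\frac{\vt_2^0\vt_2^+}{\vt_2^-},\\
 &F_2^x=\cN\,\frac{\vt_4^0\vt_1^+}{\vt_4^-},&&
  F_2^y=-\cN\,\frac{\vt_3^0\vt_2^+}{\vt_3^-},&&
  F_2^z=i\cN\,\frac{\vt_2^0\vt_3^+}{\vt_3^-},
\end{aligned}
\end{equation}
where
\begin{equation}\label{N}
  \cN=\frac{F_0\ \bar G(\theta_1-\theta_2;w)}
  {\prod_{j=1}^2\vt_4(\frac{\theta_j}{2\pi i}-\frac14,w)}\,,\qquad
  F_0=\frac{\vt_1'(0,w^2)\,\vt_1'(0,w^{2/\xi})}{\pi\eta\ \vt_1'(0,w^{2\nu})}
  \simeq\frac2\eta\,w^{K-\nu/2}.
\end{equation}
For $|\mathrm{Im}\,z|<\pi$ and $h=\pi^2/(2\Lambda)$, the function $\bar G$ is
defined by
\begin{equation}
  \ln\bar G(z-i\pi;w)=\frac h2\sum_{n\in\mathbb Z}g(nh)\sin^2\frac{nhz}\pi\,,
  \qquad g(u)=\frac{\sinh((1+\xi)u)}{u\,\sinh2u\,\sinh\xi u\,\cosh u}\,.
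\end{equation}
The term $n=0$ is understood as a limit, with $g(u)\simeq K/u^2$. Elsewhere
$\bar G$ is defined by analytic continuation.

We need this function for $|\mathrm{Re}\,z|$ as large as $\Lambda+O(1)$.
Poisson summation gives
\begin{equation}\label{poi}
  \ln\bar G(z-i\pi;w)=L(z)+\sum_{m\ge1}
  \big[L(2m\Lambda+z)+L(2m\Lambda-z)-2L(2m\Lambda)\big],
\end{equation}
where the even function
\begin{equation}\label{L}
  L(z)=\int_0^\infty du\ g(u)\sin^2\frac{uz}\pi\equiv\ln\bar G(z-i\pi)
\end{equation}
defines the sine-Gordon function $\bar G(\theta)$. Separating the double pole
of $g$ at the origin, we get for $\mathrm{Re}\,z\to+\infty$
\begin{equation}\label{Las}
  L(z)=\frac K2\,z+\frac12\ln\cG+O\big(e^{-\kappa\,\mathrm{Re}\,z}\big),\qquad
  \ln\cG=\int_0^\infty du\,\Big(g(u)-\frac K{u^2}\Big),
\end{equation}
with some $\kappa>0$. The remainder is a sum of residues at the poles of $g$
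on the positive imaginary axis, so the estimate is uniform for bounded
$\mathrm{Im}\,z$. The first two terms of \eqref{Las} cancel in each bracket of
\eqref{poi}. Thus $\bar G(\theta;w)/\bar G(\theta)\to1$ for
$|\mathrm{Re}\,\theta|\le\Lambda+O(1)$, and the first formula in \eqref{Gas}
follows.

Here and in Appendix~\ref{apB} we use three standard integrals, valid for
$c>0$:
\begin{equation}\label{ints}
\begin{aligned}
 &\intu\Big(\frac1{\sinh cu}-\frac1{cu}\Big)=-\ln2,\qquad
  \intu\big(1-\tanh cu-e^{-2u}\big)=\ln\frac\pi{2c}\,,\\
 &\intu\Big(\coth cu-\frac1{cu}-1+e^{-2u}\Big)=\ln\frac c{2\pi}\,.
\end{aligned}
\end{equation}
Since $u\,g(u)=1/\sinh2u+\coth\xi u/(2\cosh^2u)$, the first of them turns
\eqref{Las} into \eqref{G}.

For the behavior at $\theta\to0$ we use the equivalent form \cite{LZ01}
\begin{equation}
  \bar G(\theta)=i\sinh\frac\theta2\ \exp\bigg\{\intu\
  \frac{\sinh^2(u-iu\theta/\pi)}{\cosh u}\ r(u)\bigg\},\qquad
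  r(u)=\frac{\sinh((\xi-1)u)}{\sinh2u\,\sinh\xi u}\,.
\end{equation}
At $\theta=0$, twice the exponent equals
\begin{equation*}
 \intu\Big(\tanh u-\coth\xi u+\frac{\coth\xi u}{\cosh^2u}\Big)
 =\ln\frac4\xi+2\ln(2\cG)\,,
\end{equation*}
by \eqref{ints} and \eqref{G}. This gives the second formula in \eqref{Gas}.

\section{Normalization of the semi-local fields}\label{apB}

The constants $Z_{s,n}$, for real $s$ and $n\ge0$, are given by Eq.~(3.1) of
\cite{LZ01}, with $\beta^2=\eta$ and $a=s\beta/2$ in the notation of that
paper. We set $M=4w$, rescale the integration variable by $\nu$, and write
$D(u)=\sinh\eta u\,\sinh u\,\cosh\nu u$. The formula becomes
\begin{multline}\label{Z}
  Z_{s,n}=\Big(\frac{\cC_2}{2\cC_1^2}\Big)^{\frac n2}
  \Big(\frac{\xi\cC_2}{16}\Big)^{-\frac{n^2}4}
  \Big(\frac w\rho\Big)^{2d_{s,n}}\\
  \times\exp\bigg\{\intu\Big(\frac{e^{-nu}\cosh(2\eta su)-1}{2D(u)}
  +\frac n{2\sinh\eta u}-2d_{s,n}e^{-2u}\Big)\bigg\},
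\end{multline}
where
\begin{equation*}
 \ln\cC_1=-\frac12\intu\ \frac{\cosh u-1}{\cosh u}\ r(u),\qquad
 \ln\cC_2=2\intu\,(\cosh u-1)\,r(u)\,.
\end{equation*}
For $n=0$ this is the first formula in \eqref{sg}.

We first express the prefactor through $\cG$. One has
$u\,g(u)=2/\sinh2u-r(u)/\cosh u$, and
\begin{equation*}
 \frac{r}{\cosh u}=\frac{\coth u-\coth\xi u}2-(\cosh u-1)\,r
 -\frac{\cosh u-1}{\cosh u}\,r\,.
\end{equation*}
Inserting this in \eqref{Las} and using \eqref{ints}, we obtain
$\cG=\sqrt{\xi\cC_2}/(4\cC_1^2)$. Hence
\begin{equation}\label{Z1}
  Z_{s,1}^2=\frac{8\cG}\xi\Big(\frac w\rho\Big)^{4d_{s,1}}
  \exp\bigg\{\intu\Big(\frac{e^{-u}\cosh(2\eta su)-1}{D(u)}
  +\frac1{\sinh\eta u}-4d_{s,1}e^{-2u}\Big)\bigg\}.
\end{equation}

For $s=K$, the first term of the integrand is
$-e^{-u}/(\sinh\eta u\cosh\nu u)$. Multiply \eqref{Z1} by \eqref{Az}. The powers
of $\rho$ cancel, and the two integrands add up to
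$2-\tanh\frac{\eta u}2-\tanh\nu u-2e^{-2u}$. By \eqref{ints}, the integral is
$\ln(\pi^2/(2\eta\nu))$. Therefore
\begin{equation}\label{id1}
  Z_{K,1}^2\ A_z=\frac{32\,\cG}{\eta^2}\ w^{2K}.
\end{equation}

For $s=1-K$ we have $2\eta s=\eta-\nu$ and $4d_{s,1}=\eta+\nu^2/\eta$. Multiply
\eqref{Z1} by $U(\eta)U(\nu)$. The powers of $\rho$ and the terms $e^{-2u}$
cancel. Because $1+\sinh^2\eta u+\sinh^2\nu u=\cosh u\,\cosh((\eta-\nu)u)$, the
remaining integrand is
\begin{equation*}
 \frac1{\sinh\eta u}-\frac{\cosh((\eta-\nu)u)}{\sinh\eta u\,\cosh\nu u}
 =\tanh\nu u-\tanh\frac{\eta u}2\,.
\end{equation*}
Its integral is $\ln(2/\xi)$, and so
\begin{equation}\label{id2}
  Z_{1-K,1}^2\ U(\eta)\,U(\nu)=\frac{16\,\cG}{\xi^2}\ w^{2(K-\nu)}.
\end{equation}
Equations \eqref{id1} and \eqref{id2} turn \eqref{AZ} into \eqref{main}.

\end{document}
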